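\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,tikz,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\X}{\mathsf{X}}

\newcommand{\drawblock}[2]{%
  \foreach \p [count=\n] in {#1}{
    \foreach \q in {1,...,6}{
      \pgfmathtruncatemacro{\m}{\q+(\q==\p)-(\q==(\p+1))}
      \draw (\n-1,-\q) .. controls (\n-0.5,-\q) and (\n-0.5,-\m) .. (\n,-\m);}}
  \foreach \q in {1,...,4}{\draw (-2,-\q)--(0,-\q) (#2,-\q)--(#2+2,-\q);}
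  \foreach \q in {5,6}{
    \draw (-1.6,-5.5) .. controls (-0.8,-5.5) and (-0.8,-\q) .. (0,-\q);
    \draw (#2+1.6,-5.5) .. controls (#2+0.8,-5.5) and (#2+0.8,-\q) .. (#2,-\q);}
  \foreach \q/\m in {1/3,2/2,3/2,4/1,5/1,6/0}{
    \node[left] at (-2,-\q) {\tiny $\m$};}}

\begin{document}

\title{Realizing ruling polynomials by Horner's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capovilla-Searle and Pan proved that every polynomial in $z^2$ with non-negative
integer coefficients is the graded ruling polynomial of a Legendrian link. We give
a short, self-contained proof. Two fixed Legendrian tangles act on rulings as
``add $1$'' and ``multiply by $z^2$'', and concatenating them according to
Horner's rule produces a Legendrian knot with any prescribed ruling polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
For each polynomial $P(z^2)$ with non-negative integer coefficients we write down
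one word in cusps and crossings. It describes a Legendrian knot in $\R^3_{std}$
whose graded ruling polynomial is $P(z^2)$. The verification consists of computing
two $2\times2$ matrices from the definition of a ruling.

\subsection{Context}
Normal rulings are due to Chekanov and Pushkar~\cite{ChP} and to Fuchs~\cite{Fu}.
Counting the graded normal rulings $\rho$ of a front of $\La$ by Euler
characteristic gives a Legendrian invariant, which we normalize as in~\cite{CP}:
\[
R_\La(z)=z^{|\pi_0(\La)|}\sum_\rho z^{-\chi(\rho)}.
\]
Ruling polynomials count augmentations over finite fields~\cite{HR}, and their
$2$-graded version is a coefficient of the HOMFLY-PT polynomial~\cite{Ru}. Only
even, non-negative powers of $z$ occur in $R_\La(z)$; see~\cite[Section 1.3]{CP}.

\begin{question}\label{ques}
Is there any further constraint on a graded ruling polynomial?
\end{question}

Capovilla-Searle and Pan showed that there is none~\cite[Theorem 1.4]{CP}. Their
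proof has several stages. Constants are realized by stacking layers of a front of
$m(9_{46})$. The binomials $kz^{2n}+1$ are then realized by crossed connect sums
with a Hopf link and further copies of $m(9_{46})$. These pieces are combined by an
operation called the XY-sum, which requires fronts of two special types and a
preliminary stabilization. Finally, split copies of $7_4$ take care of a vanishing
constant term. The result is a link, which they note can be made into a knot by
SZ-pinch moves~\cite[Remark 1.6]{CP}.

\subsection{Realizing graded ruling polynomials}
We prove their theorem directly for knots, with no case distinctions.

\begin{theorem}\label{thm:main}
Let $P(z^2)=\sum_{k=0}^n a_kz^{2k}$, where $a_0,\dots,a_n$ are non-negative
integers. There is a Legendrian knot $K_P\subset\R^3_{std}$ with
$R_{K_P}(z)=P(z^2)$. It has a front with $9P(1)+17n+8$ crossings that meets every
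vertical line in at most six points.
\end{theorem}

The idea is to work on four strands that a graded ruling can pair in only two ways.
An ordinary crossing of the middle two strands then acts on rulings by the first of
the matrices
\[
\begin{pmatrix}z&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&z^2\end{pmatrix}.
\]
We exhibit tangles $S$ and $T$ that act by the other two. The product of the first
two matrices is unipotent and performs addition, while the third performs
multiplication by $z^2$.

We borrow three things from earlier work. The notation for fronts as words is that
of Rutherford~\cite{Ru}. The description of rulings of tangles by matrices is
developed in general by Su~\cite{Su}; the easy part that we need is
Lemma~\ref{lem:transfer}. The tangle $S$ is cut out of the front of $m(9_{46})$ that
is also the basic building block of~\cite{CP} (see Example~\ref{ex:946}). The new
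steps are to use this piece as a crossing that can never be a switch, to lengthen it
into the tangle $T$, and to combine the two by Horner's rule. The other results
of~\cite{CP}, on ungraded rulings, augmentation varieties and fillings, are not
treated here.

\subsection{Outline}
Section~\ref{sec:background} recalls rulings and how to count them one letter at a
time. Section~\ref{sec:realization} defines $K_P$ and proves Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Fronts and ruling polynomials}
We take fronts whose cusps and crossings have distinct $x$-coordinates. On a generic
vertical line, the strands are numbered from top to bottom. A front is then a word,
read from left to right, in the following letters: a left cusp $\ell_i$ creating
strands $i,i+1$; a crossing $\s_i$ of strands $i,i+1$; and a right cusp $r_i$
joining strands $i,i+1$. We call $\s_i^2$ a \emph{clasp}.

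A \emph{Maslov potential} assigns an integer to each arc running from cusp to cusp,
so that at every cusp the upper arc has potential one more than the lower arc. The
\emph{degree} of a crossing is the difference of the potentials of its two strands.

\begin{definition}\label{defn:ruling}
A \textbf{graded normal ruling} $\rho$ of a front with a Maslov potential is a
decomposition of the front into pairs of paths with the following properties.
\begin{enumerate}
\item The two paths of a pair run from a common left cusp to a common right cusp
and do not meet in between. Thus they bound a disk.
\item Paths meet only at cusps and crossings. At a crossing, the two paths either
pass through each other or both turn. In the second case the crossing is a
\textbf{switch}.
\item Every switch has degree $0$. On a vertical line next to a switch, the two
disks involved cut out disjoint or nested intervals.
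\end{enumerate}
We put $\chi(\rho)=\#\{\text{right cusps}\}-\#\{\text{switches}\}$.
\end{definition}

From now on, ``ruling'' means graded normal ruling.

\subsection{Counting rulings from left to right}
A \emph{state} on a generic vertical line is a partition of the strands into pairs,
such that in each pair the upper strand has potential one more than the lower. Two
pairs are \emph{interlaced} if the intervals they span are neither disjoint nor
nested. Each letter sends a state $v$ on its left to a $\Z[z^{\pm1}]$-linear
combination of states on its right, as follows.
\begin{itemize}
\item The letter $\ell_i$ adds the two new strands to $v$ as a pair.
\item If strands $i,i+1$ are paired with each other in $v$, then $r_i$ deletes this
pair and multiplies by $z^{-1}$. Otherwise $r_i$ sends $v$ to $0$.
\item If strands $i,i+1$ are paired with each other in $v$, then $\s_i$ sends $v$
to $0$. Otherwise, let $v'$ be obtained from $v$ by exchanging $i$ and $i+1$. Then
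$v\mapsto zv+v'$ if the crossing has degree $0$ and the pairs containing $i$ and
$i+1$ are not interlaced, and $v\mapsto v'$ in all other cases.
\end{itemize}
A word acts by applying its letters linearly, from left to right. The word $W$ of a
closed front multiplies the empty state by a scalar $\langle W\rangle$.

\begin{lemma}\label{lem:transfer}
If $W$ is a front of $\La$ with a Maslov potential, then
$R_\La(z)=z^{|\pi_0(\La)|}\langle W\rangle$.
\end{lemma}

\begin{proof}
Switches have degree $0$, so the potential is constant along each path of a ruling.
Paired paths never cross. Hence a ruling induces a state on every generic vertical
line. The rules above list exactly the changes of state that
Definition~\ref{defn:ruling} permits, with $zv$ recording a switch and $v'$ a
crossing that is not switched. Conversely, a sequence of permitted changes specifies
the switches of a unique ruling. So the terms in the expansion of $\langle W\rangle$
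correspond to the rulings $\rho$, and the term of $\rho$ is $z^{-\chi(\rho)}$.
\end{proof}

\section{Realization of ruling polynomials}\label{sec:realization}

\subsection{The knots $K_P$}

\begin{definition}\label{defn:KP}
Let $\beta=\s_2\s_4\s_3^2$. Define three tangles with four endpoints on each side by
\[
S=\ell_5\;\s_4\s_3^2\;\beta\;\s_4\;r_5,\qquad
T=\ell_5\;\s_4\s_3^2\;\beta^2\;\s_4^2\s_5^2\s_4^2\;r_5,\qquad
U=\s_2\,S
\]
(see Figure~\ref{fig:blocks}). For $P(z^2)=\sum_{k=0}^na_kz^{2k}$, let $K_P$ be the
Legendrian with front
\[
W_P=\ell_1\ell_3\;\;U^{a_n}\,T\,U^{a_{n-1}}\,T\cdots T\,U^{a_0}\;\;S\;\;r_3r_1 .
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.38cm,y=0.38cm]
\drawblock{4,3,3,2,4,3,3,4}{8}
\node at (4,-7.3) {$S$};
\end{tikzpicture}
\hspace{0.6cm}
\begin{tikzpicture}[x=0.38cm,y=0.38cm]
\drawblock{4,3,3,2,4,3,3,2,4,3,3,4,4,5,5,4,4}{17}
\node at (8.5,-7.3) {$T$};
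\end{tikzpicture}
\caption{The tangles $S$ and $T$, with the Maslov potential of each position.}
\label{fig:blocks}
\end{figure}

Give the strands in positions $1,\dots,6$ the potentials
\[
3,\ 2,\ 2,\ 1,\ 1,\ 0
\]
everywhere except between the two crossings of a clasp $\s_3^2$ or $\s_5^2$, where
the two clasped strands have traded places. This is a Maslov potential. Indeed,
every cusp joins positions $1,2$ or $3,4$ or $5,6$, and $\s_2$ and $\s_4$ exchange
strands of equal potential. The crossings $\s_2,\s_4$ have degree $0$, and the
crossings $\s_3,\s_5$ have degree $\pm1$.

On four strands with potentials $3,2,2,1$ there are exactly two states,
\[
\A=(12)(34),\qquad \B=(13)(24).
\]
We show in Proposition~\ref{prop:blocks} that
\begin{equation}\label{eq:blocks}
S\colon\ \A\mapsto\B,\quad \B\mapsto\A,
\qquad\qquad
T\colon\ \A\mapsto\A,\quad \B\mapsto z^2\B,
\end{equation}
and in Proposition~\ref{prop:knot} that $K_P$ is connected. The theorem follows at
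once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a polynomial $Q$ in $z$, put $v_Q=\A+zQ\,\B$. The pairs of $\A$ are disjoint and
those of $\B$ are interlaced, so $\s_2$ sends $\A\mapsto z\A+\B$ and $\B\mapsto\A$.
Together with~\eqref{eq:blocks}, this gives
\[
v_Q\xrightarrow{\ \s_2\ }z(Q+1)\A+\B\xrightarrow{\ S\ }v_{Q+1},
\qquad\qquad
v_Q\xrightarrow{\ T\ }v_{z^2Q}.
\]
Thus $U$ adds $1$ to $Q$, and $T$ multiplies $Q$ by $z^2$. The cusps $\ell_1\ell_3$
create $\A=v_0$. The word $U^{a_n}T\cdots TU^{a_0}$ turns this into $v_Q$ with
\[
Q=\bigl(\cdots(a_nz^2+a_{n-1})z^2+\cdots\bigr)z^2+a_0=P(z^2).
\]
The final $S$ gives $zP(z^2)\A+\B$, and $r_3r_1$ sends $\A\mapsto z^{-2}$ and
$\B\mapsto0$. Hence $\langle W_P\rangle=z^{-1}P(z^2)$. Since $K_P$ is a knot,
Lemma~\ref{lem:transfer} gives $R_{K_P}(z)=P(z^2)$.

The tangles $U$, $T$ and $S$ have $9$, $17$ and $8$ crossings, and none of them has
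more than six strands on a vertical line. This gives the last sentence of the
theorem.
\end{proof}

\subsection{The tangles $S$ and $T$}
Consider a state on six strands with potentials $3,2,2,1,1,0$. Strand $1$ is paired
with $2$ or $3$, strand $6$ is paired with $5$ or $4$, and the remaining two strands
form the third pair. We record the two choices by two symbols, each of which is $\A$
when the outer strand is paired with its neighbor and $\B$ otherwise:
\begin{align*}
\A\A&=(12)(34)(56), & \A\B&=(12)(35)(46),\\
\B\A&=(13)(24)(56), & \B\B&=(13)(25)(46).
\end{align*}
Below, $\X$ stands for either $\A$ or $\B$.

\begin{lemma}\label{lem:rules}
These states transform as follows.
\begin{enumerate}
\item The cusp $\ell_5$ sends $\X\mapsto\X\A$. The cusp $r_5$ sends
$\X\A\mapsto z^{-1}\X$ and $\X\B\mapsto0$.
\item The crossing $\s_2$ acts on the first symbol, and $\s_4$ acts on the second,
by $\A\mapsto z\A+\B$ and $\B\mapsto\A$.
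\item The clasp $\s_3^2$ sends $\A\A$ to $0$ and fixes the other three states. The
clasp $\s_5^2$ sends $\X\A$ to $0$ and fixes $\X\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates the rules for cusps. For (2), exchanging strands $2$ and $3$
changes the first symbol only. The pairs containing these strands are $(12),(3j)$ if
that symbol is $\A$, and $(13),(2j)$ if it is $\B$, where $j\geq4$. They are
disjoint in the first case and interlaced in the second. The argument for $\s_4$ is
the same, turned upside down. For (3), neither crossing of the clasp can be a
switch, as both have nonzero degree. So the clasp sends a state to $0$ if its two
strands are paired with each other, and otherwise exchanges them twice.
\end{proof}

\begin{proposition}\label{prop:blocks}
The tangles $S$ and $T$ act as in~\eqref{eq:blocks}.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:rules} to the beginning, the middle and the end of each
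word. Both words begin with $\ell_5\s_4\s_3^2$, which sends
\[
\A\mapsto\A\B,\qquad \B\mapsto z\B\A+\B\B .
\]
Next, $\s_2\s_4$ sends $\A\B\mapsto z\A\A+\B\A$, $\B\A\mapsto z\A\A+\A\B$ and
$\B\B\mapsto\A\A$. The clasp $\s_3^2$ then removes $\A\A$. So $\beta$ exchanges
$\A\B$ and $\B\A$, and sends $\B\B$ to $0$.

The word $S$ ends with $\s_4r_5$, which sends $\X\A\mapsto\X$ and
$\X\B\mapsto z^{-1}\X$. Therefore $S$ acts by
\[
\A\mapsto\A\B\xrightarrow{\ \beta\ }\B\A\mapsto\B,\qquad\qquad
\B\mapsto z\B\A+\B\B\xrightarrow{\ \beta\ }z\A\B\mapsto\A .
\]

For the end of $T$, note that $\s_4^2$ sends $\X\A\mapsto(z^2+1)\X\A+z\X\B$ and
$\X\B\mapsto z\X\A+\X\B$. Hence $\s_4^2\s_5^2$ sends $\X\A\mapsto z\X\B$ and
$\X\B\mapsto\X\B$, after which $\s_4^2r_5$ sends $\X\B\mapsto\X$. Therefore $T$ acts
by
\[
\A\mapsto\A\B\xrightarrow{\ \beta^2\ }\A\B\mapsto\A,\qquad\qquad
\B\mapsto z\B\A+\B\B\xrightarrow{\ \beta^2\ }z\B\A\mapsto z^2\B .\qedhere
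\]
\end{proof}

\begin{proposition}\label{prop:knot}
The Legendrian $K_P$ is a knot.
\end{proposition}

\begin{proof}
Clasps do not permute strands. The letters $\s_2$ and $\s_4$ occur $1$ and $3$ times
in $S$, and $2$ and $7$ times in $T$. So the braid between the two cusps induces the
permutation $(23)(45)$ in $S$, and $(45)$ in $T$. In both tangles, the strand
entering in position $4$ reaches the right cusp in position $5$, returns along
position $6$ to the left cusp, continues from position $5$, and exits in
position $4$.

Thus neither tangle has a closed component, $S$ connects its endpoints as $\s_2$
does, and $T$ and $U=\s_2S$ connect their endpoints as four parallel strands do. It
follows that $W_P$ has as many components as $\ell_1\ell_3\s_2r_3r_1$, which has one.
\end{proof}

\begin{example}\label{ex:946}
After a planar isotopy, the front $\ell_1\ell_3\,\s_2S\s_2\,r_3r_1$ is the plat
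closure of $\beta^2\s_2\s_4$. This is the front of $m(9_{46})$ used in~\cite{CP}.
The word $\s_2S\s_2$ sends $\A\mapsto2z\A+\B$, so the ruling polynomial is
$z\cdot2z\cdot z^{-2}=2$, in agreement with~\cite[Section 3.1]{CP}.
\end{example}

\begin{remark}
We also recover the HOMFLY-PT statement in~\cite[Corollary 1.10]{CP}. In the
conventions of~\cite[Lemma 4.1 and Theorem 4.1]{Ru}, the HOMFLY-PT polynomial of a
Legendrian knot $K$ has $a$-degree at most $-tb(K)-1$. Its coefficient of
$a^{-tb(K)-1}$ is $\sum_\rho z^{1-\chi(\rho)}$, where switches are now allowed at
all crossings of even degree. Every crossing of $W_P$ has degree $0$ or $\pm1$, so
for $K_P$ this sum is $R_{K_P}(z)$. Hence every nonzero $P(z^2)$ as in
Theorem~\ref{thm:main} is the coefficient of the top power of $a$ in the HOMFLY-PT
polynomial of a knot.
\end{remark}

\begin{thebibliography}{CSP26}

\bibitem[CSP26]{CP}
O.~Capovilla-Searle and Y.~Pan.
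On ruling polynomials of Legendrian links.
arXiv:2608.18255, 2026.

\bibitem[Fuc03]{Fu}
D.~Fuchs.
Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations.
\emph{J. Geom. Phys.}, 47(1):43--65, 2003.

\bibitem[HR15]{HR}
M.~B.~Henry and D.~Rutherford.
Ruling polynomials and augmentations over finite fields.
\emph{J. Topol.}, 8(1):1--37, 2015.

\bibitem[PC05]{ChP}
P.~E.~Pushkar and Yu.~V.~Chekanov.
Combinatorics of fronts of Legendrian links, and Arnold's 4-conjectures.
\emph{Uspekhi Mat. Nauk}, 60(1):99--154, 2005.

\bibitem[Rut06]{Ru}
D.~Rutherford.
Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a
Legendrian link: the Fuchs conjecture and beyond.
\emph{Int. Math. Res. Not.}, Art. ID 78591, 2006.
Numbering as in arXiv:math/0511097.

\bibitem[Su17]{Su}
T.~Su.
Ruling polynomials and augmentations for Legendrian tangles.
arXiv:1707.04948, 2017.

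\end{thebibliography}

\end{document}
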